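# A Short Proof that Order Simulates Negation as Failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Nieuwenborgh and Vermeir showed that negation as failure, in the heads as well as the bodies of rules, can be eliminated from ordered logic programs under the preferred answer set semantics. We give a short proof of this theorem, for their translation and for arbitrary countable programs with constraints and a well-founded order. We first describe extended answer sets as least models of subprograms of one Horn program. The translation is a renamed copy of that Horn program, together with rules that are never violated. One identity between reducts then yields both the correspondence between answer sets and the preservation of their order. We also give a short derivation of the complexity of the semantics.

**Keywords:** answer set programming, ordered programs, negation as failure, preference

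## 1 Introduction

An answer set (Gelfond and Lifschitz 1988; 1991) can be viewed as a guess that confirms itself. One assumes $\mathit{not}\,l$ for every literal $l$ outside the guess, derives what follows, and checks that the guess is recovered. During the derivation, $\mathit{not}\,l$ behaves like an ordinary atom.

Van Nieuwenborgh and Vermeir (2006) extend answer sets to contradictory programs. A rule may be violated if an opposing rule is applied, and an order on the rules determines which violations are preferable.

**Example 1.** Let $a$ stand for "the alarm is on", and consider two instructions.
$$r_1:\ a\leftarrow \qquad\qquad r_2:\ \mathit{not}\,a\leftarrow$$
There are two extended answer sets. In $\{a\}$, rule $r_1$ defeats $r_2$, and in $\emptyset$, rule $r_2$ defeats $r_1$. If $r_1$ is the stronger rule, only $\{a\}$ is preferred. If $r_2$ is deleted, $\emptyset$ is no longer an extended answer set: *deriving* $\mathit{not}\,a$ can defeat a rule, but *assuming* it cannot.

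The main simulation theorem of Van Nieuwenborgh and Vermeir (2006, Theorem 20 in the arXiv version) translates any ordered program $P$ with negation as failure into an ordered program $N_s(P)$ without it. The preferred answer sets of $P$ are the restrictions of the proper preferred answer sets of $N_s(P)$. Their proof, the simplest earlier one known to us, converts answer sets in each direction and checks the kinds of translated rule in turn.

We instead add the assumptions $\mathit{not}\,l\leftarrow$ to the source program and read the result as a Horn program $H$. The rules of $N_s(P)$ are then a renamed copy of $H$ and a set $A$ of auxiliary rules. The auxiliary rules are never violated, so they do not affect preference. Their heads occur in no body, so they do not affect what the copy of $H$ derives. These two facts replace the rule-by-rule verification.

Section 2 characterizes extended answer sets in terms of $H$. Section 3 proves the simulation theorem, using only that characterization and elementary properties of least models. Earlier work is discussed in Section 4. Section 5 treats complexity, with the proof in the appendix, and Section 6 concludes.

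## 2 Extended Answer Sets as Least Models

### 2.1 Preliminaries and Notation

The semantics recalled here and in Section 3.1 is that of Van Nieuwenborgh and Vermeir (2006).

**Literals.** A *literal* is an atom $a$ or its classical negation $\neg a$, with $\neg\neg a=a$. A *naf-literal* is an expression $\mathit{not}\,l$, where $l$ is a literal. Both kinds are *extended literals*. Operations on literals are applied to sets elementwise.

**Programs.** A *rule* has the form $h\leftarrow\beta$. Its body $\beta$ is a finite set of extended literals, and its head $h$ is an extended literal or the special symbol $\bot$. Rules with head $\bot$ are *constraints*. A *program* is a countable set of rules, and it is *simple* if it has no naf-literals. Rules carry labels, so a program may contain several copies of a rule.

For a program $R$, let $L$ consist of its atoms and their negations, and let $E=L\cup\mathit{not}\,L$. An *interpretation* is a set $S\subseteq L$ that is *consistent*, i.e. contains no pair $l,\neg l$. The extended literals *true* in $S$ form the set
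$$\overline S=S\cup\{\mathit{not}\,l\mid l\in L\setminus S\}.$$

**Reducts.** Let $X$ be any set of extended literals. A rule $h\leftarrow\beta$ with $\beta\subseteq X$ is *applied* in $X$ if $h\in X$, and *violated* by $X$ otherwise. A rule that is not violated is *satisfied*. We write $Q[X]$ for the rules of a program $Q$ that $X$ satisfies. For an interpretation $S$, these terms refer to $\overline S$, and $Q_S=Q[\overline S]$ is the *reduct* of $Q$. If $Q$ is simple, $Q_S=Q[S]$.

**Least models.** Reading all extended literals and $\bot$ as unrelated atoms makes $Q$ a Horn program. Let $Q^\star$ be its least model. The operator $\star$ is monotone, and $Q[X]^\star\subseteq X$ because $X$ is a model of $Q[X]$. If $Q[X]^\star=X$, every member of $X$ is the head of a rule applied in $X$.

**Answer sets.** The Gelfond–Lifschitz reduct $Q^S$ is formed in two steps. First delete each rule that has a false naf-literal in its body or a true naf-literal as its head. Then erase the remaining naf-literals from the bodies and replace those in the heads by $\bot$. The interpretation $S$ is an *answer set* of $Q$ if it is inclusion-minimal among the interpretations satisfying $Q^S$.

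**Definition 1.** A rule of $R$ with head $e$ is **defeated** in $S$ if $R$ has a rule applied in $S$ with head $f$, where $\{e,f\}$ has one of the forms $\{l,\neg l\}$, $\{l,\mathit{not}\,l\}$ or $\{\mathit{not}\,l,\mathit{not}\,\neg l\}$. An interpretation $S$ is an **extended answer set** of $R$ if it is an answer set of $R_S$ and every rule it violates is defeated.

Constraints cannot be defeated, so extended answer sets satisfy them. For a simple program, the first condition amounts to $R_S^\star=S$.

### 2.2 Stable Sets and Extended Answer Sets

Fix a program $R$. Let $\Delta=\{\mathit{not}\,l\leftarrow\ \mid l\in L\}$ be a set of freshly labeled rules, called *defaults*, and put
$$H=R\cup\Delta .$$
Say that $e,f\in E$ *conflict*, written $e\mathrel{\#}f$, if $\{e,f\}$ has the form $\{l,\neg l\}$ or $\{l,\mathit{not}\,l\}$. The extended literals *attacked* in a set $X\subseteq E$ are
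$$\mathrm{att}(X)=\{f\mid f\mathrel{\#}e\text{ for some rule }e\leftarrow\beta\text{ of }R\text{ applied in }X\}.$$
Only rules of $R$ attack; defaults do not. This is the distinction between deriving and assuming in Example 1.

**Definition 2.** A set $X\subseteq E$ is **stable** if

- (a) no two members of $X$ conflict;
- (b) $H[X]^\star=X$;
- (c) every rule of $H$ violated by $X$ has its head in $\mathrm{att}(X)$.

**Example 2.** The stable sets for Example 1 are $X_1=\{a,\mathit{not}\,\neg a\}$ and $X_2=\{\mathit{not}\,a,\mathit{not}\,\neg a\}$. Here $\mathrm{att}(X_1)=\{\neg a,\mathit{not}\,a\}$ and $\mathrm{att}(X_2)=\{a\}$.

**Theorem 1.** *The stable sets are exactly the sets $\overline S$, where $S$ is an extended answer set of $R$.*

*Proof.* Let $X$ be stable. If $\mathit{not}\,l\notin X$, then (c), applied to the default for $l$, shows that $\mathit{not}\,l$ is attacked, and so $l\in X$. Together with (a), this gives $X=\overline S$ for the interpretation $S=X\cap L$.

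It therefore suffices to consider $X=\overline S$ for an arbitrary interpretation $S$. Then (a) holds, and we compare (b) and (c) with the two conditions of Definition 1.

The program $H[X]$ is $R_S$ with the true naf-literals added as facts. It derives no other naf-literals, nor $\bot$, since $H[X]^\star\subseteq X$. The literals it derives thus form the least model of the non-constraint rules of $(R_S)^S$. The constraints of $(R_S)^S$ hold in $S$, and hence in every subset of $S$. So (b) holds iff $S$ is an answer set of $R_S$.

Assume (b). If a rule of $H$ with head $\mathit{not}\,l$ is violated, then $l\in S$, so $l$ is the head of an applied rule of $R$. The violated rule therefore has an attacked head and, if it belongs to $R$, is defeated. For any other rule, being defeated and having an attacked head are the same by definition. So (c) holds iff every violated rule of $R$ is defeated. ∎

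## 3 Ordered Programs and Negation as Failure

### 3.1 Definitions and Basic Properties

An *extended ordered logic program* (EOLP) is a pair $\langle R,<\rangle$, where $<$ is a well-founded strict partial order on the program $R$. Smaller rules are stronger. If $R$ is simple, the pair is an *ordered logic program* (OLP).

**Definition 3.** A rule $r$ **counters** $r'$ if $r<r'$. For $K,K'\subseteq R$, write $K\sqsubseteq K'$ if every rule in $K'\setminus K$ is countered by a rule in $K\setminus K'$. Write $K\sqsubset K'$ if, in addition, $K\ne K'$.

For extended answer sets, $T\sqsubset S$ means $R_T\sqsubset R_S$. An extended answer set $S$ is **preferred** if there is no extended answer set $T\sqsubset S$. It is **proper** if it satisfies every $<$-minimal rule.

For OLPs, the original definition of $K\sqsubset K'$ has $K'\not\sqsubseteq K$ in place of $K\neq K'$. The two agree: if $K\sqsubseteq K'\sqsubseteq K$ and $K\ne K'$, a minimal element of the symmetric difference would be countered by another of its elements, which is impossible.

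Note also that $K\sqsubset K'$ implies $K\setminus K'\neq\emptyset$. Otherwise $K'\setminus K$ would be nonempty, with nothing to counter its members.

### 3.2 Removing Negation as Failure

Let $P=\langle R,<\rangle$ be an EOLP, with $L$, $E$, $\Delta$ and $H$ as above. Choose a distinct fresh atom $\phi(e)$ for each $e\in E$. Extend $\phi$ to rules by renaming, with $\phi(\bot)=\bot$. The following is the translation of Van Nieuwenborgh and Vermeir, written in terms of $\#$.

**Definition 4.** The OLP $N_s(P)$ has the rule set $N=\phi(H)\cup A$, where $A$ consists of

- the *guards* $\neg\phi(f)\leftarrow\phi(\beta),\phi(e)$, for each non-constraint rule $e\leftarrow\beta$ of $R$ and each $f\mathrel{\#}e$;
- the *exclusions* $\bot\leftarrow\phi(e),\phi(f)$, for $e\mathrel{\#}f$;
- the *output rules* $l\leftarrow\phi(l)$, for $l\in L$.

Its order has three layers, and each rule is stronger than all rules in later layers.

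1. The exclusions, the output rules and the images of the constraints of $R$, mutually incomparable.
2. The images and guards of the other rules of $R$, ordered like the rules they come from.
3. The images of the defaults, mutually incomparable.

For $X\subseteq E$, put
$$X^\circ=\phi(X)\ \cup\ \neg\phi(\mathrm{att}(X))\ \cup\ (X\cap L).$$
The map $X\mapsto X^\circ$ is injective. If $X$ satisfies (a), then $X^\circ$ is exactly $\phi(X)$ together with the heads of those rules of $A$ whose bodies lie in $\phi(X)$.

**Example 3.** In Example 1, the guards of $r_1$ are $\neg\phi(\neg a)\leftarrow\phi(a)$ and $\neg\phi(\mathit{not}\,a)\leftarrow\phi(a)$. The guard of $r_2$ is $\neg\phi(a)\leftarrow\phi(\mathit{not}\,a)$. The stable sets of Example 2 give
$$
\begin{aligned}
X_1^\circ&=\{\phi(a),\ \phi(\mathit{not}\,\neg a),\ \neg\phi(\neg a),\ \neg\phi(\mathit{not}\,a),\ a\},\\
X_2^\circ&=\{\phi(\mathit{not}\,a),\ \phi(\mathit{not}\,\neg a),\ \neg\phi(a)\}.
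\end{aligned}
$$

**Lemma 1.** *The extended answer sets of $N$ are exactly the sets $X^\circ$ with $X$ stable. Their reducts are*
$$N_{X^\circ}=\phi(H[X])\cup A. \tag{1}$$

*Proof.* Let $I$ be an extended answer set of $N$, and put $X=\{e\in E\mid\phi(e)\in I\}$. The exclusions hold in $I$, so $X$ satisfies (a). Defeating a violated guard would require $\phi(e),\phi(f)\in I$ with $e\mathrel{\#}f$. Defeating a violated output rule would require $\phi(l),\phi(\neg l)\in I$. Both contradict (a), so $I$ satisfies $A$. Moreover, each member of $I\setminus\phi(E)$ is the head of an applied rule, which must belong to $A$. Hence $I=X^\circ$.

It therefore suffices to consider $X^\circ$ for an arbitrary $X$ satisfying (a). By (a), $X\cap L$ is consistent and $X\cap\mathrm{att}(X)=\emptyset$, so $X^\circ$ is an interpretation. It satisfies $A$ by construction. For $r\in H$, it satisfies $\phi(r)$ iff $X$ satisfies $r$. This proves (1).

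No head of a rule in $A$ occurs in a body of $N$. We may thus compute the least model of (1) by closing under $\phi(H[X])$ and then applying $A$ once. Since $H[X]^\star\subseteq X$ also satisfies (a), the result is
$$(N_{X^\circ})^\star=(H[X]^\star)^\circ .$$
This equals $X^\circ$ iff (b) holds.

Finally, by (1), the rules violated by $X^\circ$ are the images of the rules of $H$ violated by $X$. An image with head $\phi(f)$ is defeated iff a guard with head $\neg\phi(f)$ is applied, i.e. iff $f\in\mathrm{att}(X)$. A constraint is never defeated, and $\bot$ is never attacked. So all violated rules are defeated iff (c) holds. ∎

The same identity determines the order on answer sets.

**Theorem 2** (Van Nieuwenborgh and Vermeir). *Let $P=\langle R,<\rangle$ be an EOLP. Then $M$ is a preferred answer set of $P$ iff $M=M'\cap L$ for some proper preferred answer set $M'$ of $N_s(P)$.*

*Proof.* By Theorem 1 and Lemma 1, the map $S\mapsto S'=(\overline S)^\circ$ is a bijection from the extended answer sets of $R$ onto those of $N$, and $S'\cap L=S$. Each $S'$ satisfies $A$ and all constraints, so it is proper. It remains to show that $T'\sqsubset S'$ iff $T\sqsubset S$.

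Extend $<$ to $H$ by making every rule of $R$ stronger than every default. The rules of $A$ and the constraints are satisfied by both $S'$ and $T'$, so they take no part in the comparison. By (1), $T'\sqsubset S'$ is therefore equivalent to $H_T\sqsubset H_S$.

If $R_T\sqsubset R_S$, then $R_T\setminus R_S$ is nonempty, and any of its members counters all defaults. Hence $H_T\sqsubset H_S$.

Conversely, let $H_T\sqsubset H_S$. Defaults counter nothing, so every rule in $H_S\setminus H_T$ is countered by a rule in $R_T\setminus R_S$. This gives $R_T\sqsubset R_S$ unless $R_T=R_S$. In that case it gives $H_S\subseteq H_T$, and by (b),
$$\overline S=H_S^\star\subseteq H_T^\star=\overline T .$$
Comparing literals yields $S\subseteq T$, and comparing naf-literals yields $T\subseteq S$. Thus $S=T$, contrary to $H_T\neq H_S$. ∎

The proof shows that the translation is an isomorphism between the ordered sets of all extended answer sets. It also shows that "proper" can be omitted from the statement.

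## 4 Relationship to Other Approaches

### 4.1 The Original Proof

The theorem, the translation and the sets $S'$ are due to Van Nieuwenborgh and Vermeir (2006); see also their conference paper (2003). So is the plan of matching extended answer sets before comparing orders.

Their Lemma 9 determines the form of an answer set of $N_s(P)$, one family of literals at a time. Their Lemma 10 proves the correspondence in each direction separately. Its forward direction examines five classes of rules and then rederives $S'$ in stages. Its backward direction reconstructs the defeats and derivations of the source program. The proof of the theorem then returns to this case analysis to find which rules can be defeated.

Here the Gelfond–Lifschitz reduct is dealt with once, before the translation is introduced. Defaults, rules with literal heads and rules with naf heads are from then on all treated alike, as members of $H$. Derivations need not be converted, since they differ only by the renaming $\phi$. Both directions of the correspondence, and the comparison of orders, are read off from (1).

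### 4.2 Abduction and Program Updates

Treating naf-literals as atoms that may be assumed goes back at least to Eshghi and Kowalski (1989). Alferes et al. (2000) describe the stable models of programs with naf heads by a least-model equation, and condition (b) adapts that equation. Rejecting a rule because of an applied rule with a conflicting head is standard in the literature on updates. Slota, Baláž and Leite (2014) treat conflicts involving both negations. The two-stage computation in Lemma 1 is an elementary Horn case of splitting (Lifschitz and Turner 1994).

Kahle (2021) obtains a related elimination result, in which default negation is expressed through explicit negation and updates. It concerns dynamic logic programs rather than the global comparison of reducts in Definition 3.

## 5 Application: Complexity of Reasoning

Van Nieuwenborgh and Vermeir also measure the expressiveness of OLPs by their complexity. Definition 2 gives a polynomial test for extended answer sets, from which the upper bounds follow. A small change to their $\Sigma_2^P$-hardness reduction, which builds on work of Eiter and Gottlob (see Eiter and Gottlob 1995), gives all the lower bounds at once.

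**Theorem 3.** *Given a finite EOLP and a literal $l$, deciding whether $l$ belongs to some preferred answer set is $\Sigma_2^P$-complete, and deciding whether it belongs to all of them is $\Pi_2^P$-complete. Both statements remain true for OLPs, and for proper preferred answer sets.*

## 6 Conclusions and Directions for Further Research

Once the assumptions behind negation as failure are written as rules, the translation $N_s$ is a renaming, supplemented by rules that record attacks and report the result. The assumptions do not change the preference order. They are weaker than all original rules, and the reducts $H_S$ of distinct extended answer sets are never nested.

Theorem 1 and Lemma 1 make no use of the order. For any other way of comparing reducts, the correctness of the translation thus becomes a question about identity (1) alone. It would be useful to characterize the comparisons for which it remains correct.

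## Appendix: Proof of the Complexity Result

**Theorem 3.** *Given a finite EOLP and a literal $l$, deciding whether $l$ belongs to some preferred answer set is $\Sigma_2^P$-complete, and deciding whether it belongs to all of them is $\Pi_2^P$-complete. Both statements remain true for OLPs, and for proper preferred answer sets.*

*Proof.* Conditions (a)–(c), properness and $\sqsubset$ can be checked in polynomial time. By Theorem 1, we can guess and verify a (proper) extended answer set $S$ with $l\in S$, and then ask an NP oracle whether some extended answer set $T\sqsubset S$ exists. This puts the first problem in $\Sigma_2^P$. Using $l\notin S$ does the same for the complement of the second.

For hardness, we use the $\Sigma_2^P$-complete problem of deciding $\Phi=\exists U\,\forall W\,F$, where $F=c_1\vee\dots\vee c_k$, $k\ge1$, and each $c_i$ is a conjunction of literals over the disjoint sets of variables $U$ and $W$ (Stockmeyer 1976; Wrathall 1976). Take a fresh atom $s$ and form the simple program consisting of

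- the set $C$ of rules $s\leftarrow c_i$;
- the rule $t:\ \neg s\leftarrow$;
- the facts $v\leftarrow$ and $\neg v\leftarrow$, for each $v\in U\cup W$.

Make the rules of $C$ stronger than all other rules, and make $t$ stronger than the facts for $W$. No other rules are comparable.

Since violated facts must be defeated, an extended answer set consists of a total assignment $\sigma$ to $U\cup W$ and one of $s,\neg s$. By Definition 1, the choice $\neg s$ is always possible, and the choice $s$ is possible iff $\sigma\models F$. The proper extended answer sets are those satisfying $C$, namely
$$M_\sigma=\begin{cases}\sigma\cup\{s\}&\text{if }\sigma\models F,\\ \sigma\cup\{\neg s\}&\text{otherwise.}\end{cases}$$
An improper one, $I$, violates a rule of $C$. That rule counters every rule outside $C$ and cannot itself be countered. Hence $M_\sigma\sqsubset I$ and $I\not\sqsubset M_\sigma$ for every $\sigma$. The preferred answer sets are therefore the minimal sets among the $M_\sigma$, and all are proper.

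Let $\sigma\neq\tau$. Each variable on which they differ gives a fact satisfied by $M_\sigma$ and violated by $M_\tau$. Both sets satisfy $C$, so only $t$ is available to counter such a fact, and only when the variable is in $W$. Consequently
$$M_\tau\sqsubset M_\sigma\iff \sigma\text{ and }\tau\text{ agree on }U,\quad \sigma\models F,\quad\text{and}\quad \tau\not\models F .$$
Thus some preferred answer set contains $s$ iff $\Phi$ is true, and every preferred answer set contains $\neg s$ iff $\Phi$ is false. ∎

## References

Alferes, J. J., Leite, J. A., Pereira, L. M., Przymusinska, H., and Przymusinski, T. C. 2000. Dynamic updates of non-monotonic knowledge bases. *Journal of Logic Programming* 45, 43–70.

Eiter, T. and Gottlob, G. 1995. On the computational cost of disjunctive logic programming: Propositional case. *Annals of Mathematics and Artificial Intelligence* 15, 289–323.

Eshghi, K. and Kowalski, R. A. 1989. Abduction compared with negation by failure. In *Proc. ICLP 1989*. MIT Press.

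Gelfond, M. and Lifschitz, V. 1988. The stable model semantics for logic programming. In *Proc. ICLP/SLP 1988*. MIT Press, 1070–1080.

Gelfond, M. and Lifschitz, V. 1991. Classical negation in logic programs and disjunctive databases. *New Generation Computing* 9, 365–385.

Kahle, R. 2021. Default negation as explicit negation plus update. *Logical Investigations* 27, 1, 64–81.

Lifschitz, V. and Turner, H. 1994. Splitting a logic program. In *Proc. ICLP 1994*. MIT Press, 23–37.

Slota, M., Baláž, M., and Leite, J. 2014. On strong and default negation in logic program updates (extended version). arXiv preprint.

Stockmeyer, L. J. 1976. The polynomial-time hierarchy. *Theoretical Computer Science* 3, 1–22.

Van Nieuwenborgh, D. and Vermeir, D. 2003. Order and negation as failure. In *Proc. ICLP 2003*, LNCS 2916. Springer.

Van Nieuwenborgh, D. and Vermeir, D. 2006. Preferred answer sets for ordered logic programs. *Theory and Practice of Logic Programming* 6, 107–167. arXiv:cs/0407049.

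Wrathall, C. 1976. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science* 3, 23–33.
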